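\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\SD}{S^{\mathcal D}}
\newcommand{\Saff}{S^{\mathcal D}_{\rm aff}}
\newcommand{\Ssub}{S^{\mathcal D}_{\rm sub}}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\step}[2]{\smallskip\noindent Step #1. {\sl #2}.}

\title{Smooth singular complexes up to simplicial homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kihara proved that the natural maps $\Saff(X)\to\Ssub(X)\to\SD(X)$ between the smooth singular complexes of a diffeological space $X$ are weak equivalences. Only the last complex is always Kan, so his theorem does not say whether these maps are simplicial homotopy equivalences. We answer this question. The two maps to $\SD(X)$ always have right homotopy inverses. All three maps induce weak equivalences on function complexes out of any simplicial set $K$ whose nondegenerate simplices have nondegenerate inner faces; Kihara's theorem is the case $K=\Delta[0]$. On the other hand, we construct a quotient $X$ of a torus for which neither $\Saff(X)$ nor $\Ssub(X)$ is homotopy equivalent to any Kan complex. For this $X$, left homotopy inverses do not exist, and the statement on function complexes fails for a finite $K$.
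\end{abstract}

\section{Introduction}

Three singular complexes are in use for a diffeological space $X$. The complex $\Saff(X)$ of Christensen and Wu \cite{CW} is defined by the affine spaces $\A^n=\{x\in\R^{n+1}\mid\sum x_i=1\}$. Hector's complex $\Ssub(X)$ \cite{H} is defined by the closed simplices $\Delta^n_{\rm sub}\subset\A^n$ with the sub-diffeology. Kihara's complex $\SD(X)$ \cite{K1} is defined by the closed simplices $\Delta^n$ with a finer diffeology. The maps $\Delta^n\to\Delta^n_{\rm sub}\to\A^n$ induce
\begin{equation}\label{maps}
\Saff(X)\xrightarrow{\ \kappa\ }\Ssub(X)\xrightarrow{\ \iota\ }\SD(X).
\end{equation}
We rely on two results of Kihara: $\SD(X)$ is a Kan complex \cite[Lemma 9.4]{K1}, and $\kappa$ and $\iota$ are weak equivalences \cite[Theorem 1.1]{K3}.

The first two complexes in \eqref{maps} need not be Kan \cite{CW,K3}. Their weak homotopy type therefore describes maps into a fibrant approximation, and says little about maps into the complexes themselves. The latter maps are the subject of this paper.

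Throughout, simplicial maps $K\to Z$ are \emph{homotopic} ($\simeq$) if they are joined by a finite chain of simplicial homotopies $K\times\Delta[1]\to Z$, in either direction. We write $Z^K$ for the function complex and $[K,Z]=\pi_0(Z^K)$ for the set of homotopy classes. No fibrant approximation is taken.

\subsection*{Homotopy sections and function complexes}

Call a simplicial set $K$ \emph{inner-braced} if $d_i\sigma$ is nondegenerate whenever $\sigma\in K_n$ is nondegenerate and $0<i<n$. Nothing is required of $d_0\sigma$ and $d_n\sigma$. (Requiring the same of them gives the braced simplicial sets of \cite{Ker}.) Examples are ordered simplicial complexes, semi-simplicial sets with degeneracies freely adjoined, and all regular simplicial sets \cite[Section 4.6]{FP}.

\begin{thm}\label{main}
Let $X$ be an arbitrary diffeological space.
\begin{itemize}
\item[\rm(1)] There is a simplicial map $\rho:\SD(X)\to\Saff(X)$ with $\iota\kappa\rho\simeq1$. Thus $\iota\kappa$ and $\iota$ have right homotopy inverses.
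\item[\rm(2)] For every inner-braced simplicial set $K$, the maps
\[
\Saff(X)^K\longrightarrow\Ssub(X)^K\longrightarrow\SD(X)^K
\]
are weak equivalences.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Let $Z$ be $\Saff(X)$ or $\Ssub(X)$.
\begin{itemize}
\item[\rm(1)] The map $[K,Z]\to[K,\SD(X)]$ is surjective for every simplicial set $K$, and bijective if $K$ is inner-braced.
\item[\rm(2)] $Z$ retracts onto a minimal Kan subcomplex whose inclusion is a weak equivalence.
\end{itemize}
\end{cor}

\subsection*{Nonexistence of homotopy inverses}

The strongest statement one could hope for is that $\kappa$ and $\iota$ are always homotopy equivalences; this would give Theorem \ref{main}(2) for all $K$. We show that it is false.

\begin{thm}\label{counter}
There are a quotient diffeological space $X$ of a torus, a finite simplicial set $L$, and a diffeological space $X'$ with the following properties.
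\begin{itemize}
\item[\rm(1)] Neither $\Saff(X)$ nor $\Ssub(X)$ is a retract up to homotopy of a Kan complex. In particular, for $X$, neither $\iota\kappa$ nor $\iota$ has a left homotopy inverse.
\item[\rm(2)] Neither $[L,\Saff(X)]\to[L,\SD(X)]$ nor $[L,\Ssub(X)]\to[L,\SD(X)]$ is injective.
\item[\rm(3)] The map $\kappa:\Saff(X')\to\Ssub(X')$ has no right homotopy inverse.
\end{itemize}
Hence, for $X\amalg X'$, none of $\kappa$, $\iota$, $\iota\kappa$ is a homotopy equivalence.
\end{thm}

Thus Theorem \ref{main}(1) cannot be made two-sided and does not extend to $\kappa$, and the hypothesis in Theorem \ref{main}(2) cannot be dropped, even for finite $K$. The obstruction is a collection of normal derivatives along degenerate inner faces, which no homotopy can make vanish. We do not claim that the inner-braced condition is necessary for each individual $K$, and we have not tried to minimize the dimension of $L$, which is $200$.

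\subsection*{Earlier work}

The weak homotopy type of smooth singular complexes is understood well beyond diffeological spaces. Berwick-Evans, Boavida de Brito, and Pavlov \cite{BBP} treat the affine complex of an $\infty$-sheaf by means of a weak Kan condition, and prove the smooth Oka principle; see also \cite{Bunk,Pav}. Clough \cite[Section 6.2]{Cl} shows that all three kinds of simplices compute the shape of every differentiable sheaf. Kihara \cite[Section 8]{K2} compares the polyhedra built from $\Delta^n$ and from $\Delta^n_{\rm sub}$. When $K$ is a simplicial complex, Theorem \ref{main}(2) is close to these results; the new difficulty is the presence of degenerate faces. To our knowledge, Theorems \ref{main}(1) and \ref{counter} have not appeared before.

The proof of Theorem \ref{main} borrows three ideas: the action of reparametrizations of the interval on a realization, due to Besser, Grayson, and Drinfeld \cite{Dr}; Segal's use of partitions of unity to map to a nerve \cite{Se}; and the fibrancy of manifolds, due to Christensen and Wu \cite[Corollary 4.36]{CW}.

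\medskip
Section 2 collects facts on realizations and inner-braced simplicial sets. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 3, and Theorem \ref{counter} in Section 4.

\section{Realizations and inner-braced simplicial sets}

In this section, we fix coordinates on realizations (Section 2.1) and establish the properties of inner-braced simplicial sets used later (Section 2.2).

\subsection{Realizations}

Let $C^\bullet$ denote either $\A^\bullet$ or $\Delta^\bullet_{\rm sub}$. Write $S_C$ for the corresponding singular functor and $|\ |_C$ for its left adjoint. Since $S_C$ preserves products, a smooth homotopy $|K|_C\times C^1\to X$ yields a simplicial homotopy $K\times\Delta[1]\to S_C(X)$. A smooth function on $\Delta^n_{\rm sub}$ is smooth in the interior, and it and all its derivatives extend continuously to the boundary \cite[Theorem 24.5]{KM}.

We use the coordinates $t_i=x_0+\cdots+x_{i-1}$ $(1\le i\le n)$, so that $\A^n=\R^n$ and $\Delta^n_{\rm sub}=\{0\le t_1\le\cdots\le t_n\le1\}$. The coface $d^0$ prepends $0$, the last coface appends $1$, an inner coface repeats a coordinate, and a codegeneracy deletes a coordinate. Write $[\sigma,t]\in|K|_C$ for the point given by $\sigma\in K_n$ and $t\in C^n$. Any function $g:\R\to\R$ fixing $0$ and $1$ acts on the set $|K|_C$ by
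\[
g[\sigma,t]=[\sigma,(g(t_1),\dots,g(t_n))],
\]
provided that $g$ is nondecreasing when $C=\Delta_{\rm sub}$.

By the skeletal filtration, each $p\in|K|_C$ has a unique \emph{reduced form} $[\tau,u]$, with $\tau$ nondegenerate and $u$ on no proper face. It is reached from any representative by deleting coordinates. Let $R(p)\subset\R$ be the set of values of the coordinates of $u$. Then $R([\sigma,t])\subset\{t_1,\dots,t_n\}$ and $R(gp)\subset g(R(p))$. A subset of $|K|_C$ is called open if its preimage in every simplex is open.

\begin{lem}\label{open}
If $O\subset\R^N$ is open, then $S_C(O)$ is Kan. Every map $\dot\Delta[n]\to S_C(\R)$ extends to $\Delta[n]$.
\end{lem}

\begin{proof}
The simplicial group $S_C(\R^N)$ is Kan and contractible, which gives the second assertion. It also shows that a horn in $S_C(O)$ extends to a smooth map $G:C^n\to\R^N$. Let $r$ be a continuous retraction of $C^n$ onto the union $\Lambda$ of the faces in the horn. Then $Gr$ takes values in $O$. Choose a continuous function $\epsilon>0$ such that the open $\epsilon(x)$-ball about $Gr(x)$ lies in $O$, and a smooth $G'$ with $|G'-Gr|<\epsilon$. Choose a smooth $\chi:C^n\to[0,1]$ equal to $1$ on $\Lambda$ and to $0$ where $|G-Gr|\ge\epsilon$. Then $\chi G+(1-\chi)G'$ fills the horn in $O$.
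\end{proof}

\subsection{Inner-braced simplicial sets}

\begin{lem}\label{closure}
\begin{itemize}
\item[\rm(1)] A product of two inner-braced simplicial sets is inner-braced.
\item[\rm(2)] If $B$ is inner-braced, every map $B\to Z$ factors as $B\to B'\to Z$, where $B'$ is inner-braced and $B'\to Z$ is a weak equivalence.
\end{itemize}
\end{lem}

\begin{proof}
(1) Write a simplex of the product as $(s_1^*\tau_1,s_2^*\tau_2)$, with $s_j:[n]\to[m_j]$ surjective and $\tau_j$ nondegenerate. It is nondegenerate exactly when $(s_1,s_2)$ is injective. For $0<i<n$, the map $s_jd^i$ preserves the first and last elements. So it is a surjection $s_j'$ followed by inner cofaces, and the corresponding face of $\tau_j$ is nondegenerate. If $(s_1,s_2)$ is injective, so is $(s_1',s_2')$.

(2) Let $\Phi Z$ be obtained by freely adjoining degeneracies to the underlying semi-simplicial set of $Z$. It is inner-braced, and the natural map $\Phi Z\to Z$ is a weak equivalence \cite{RS}. Let $B'$ be the double mapping cylinder of $B\leftarrow\Phi B\to\Phi Z$. The induced map $B'\to Z$ is a weak equivalence. A nondegenerate simplex of $B'$ outside the two ends is a nondegenerate simplex of $\Phi B\times\Delta[1]$ that is nonconstant in $\Delta[1]$. By (1), its inner faces are of the same kind.
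\end{proof}

The next lemma is the reason for our hypothesis on $K$.

\begin{lem}\label{ghost}
Let $K$ be inner-braced and $p=[\sigma,t]\in|K|_C$, with $\sigma\in K_n$. There are $I\subset\{1,\dots,n\}$ and an iterated face $\tau\in K_{|I|}$ of $\sigma$ such that $t_i\in R(p)$ for $i\in I$, and
\[
[\sigma,u]=[\tau,(u_i)_{i\in I}]
\]
for every $u\in C^n$ that satisfies $u_i=t_i$ whenever $t_i\in\{0,1\}$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. If $\sigma$ is degenerate, or $t_1=0$, or $t_n=1$, we can pass to a face of $\sigma$ and delete one coordinate, simultaneously for all the points $u$ in question. Otherwise, merging the runs of equal consecutive coordinates of $t$ replaces $\sigma$ by an iterated inner face. This face is nondegenerate, so we have reached the reduced form of $p$. Hence $R(p)=\{t_1,\dots,t_n\}$, and we take $\tau=\sigma$ and $I=\{1,\dots,n\}$.
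\end{proof}

\section{Homotopy sections and function complexes}

In this section, we deform maps out of inner-braced simplicial sets so that they pass through Kan complexes (Section 3.1). We then deduce Theorem \ref{main} and Corollary \ref{cor} (Section 3.2).

\subsection{Factorization through a Kan complex}

\begin{prop}\label{factor}
If $K$ is inner-braced, every map $K\to S_C(X)$ is homotopic to a map that factors through a Kan complex.
\end{prop}

\begin{proof}
It suffices to treat the unit $K\to S_C(|K|_C)$. We proceed in four steps.

\step{1}{An open cover} Choose pairwise disjoint closed intervals $W_a\subset(\frac13,\frac23)$ of positive length, for $a\in\N=\{0,1,\dots\}$. Choose nondecreasing smooth functions $h_a$ equal to $0$ to the left of $W_a$ and to $1$ to its right. For a finitely supported probability vector $\mu$ on $\N$, put $h_\mu=\sum\mu_ah_a$. For $0<\epsilon<\frac13$, let $g_\epsilon$ be the function equal to $0$ on $(-\infty,\epsilon]$, to $1$ on $[1-\epsilon,\infty)$, and to the identity in between. Set
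\[
U_a=\{p\in|K|_C\mid R(g_\epsilon p)\cap W_a=\emptyset\text{ for some }\epsilon\in(0,\tfrac13)\}.
\]
The sets $U_0,\dots,U_n$ cover the image of every $n$-simplex, because $R(g_\epsilon p)$ has at most $n$ elements there.

For a nonempty finite $A\subset\N$, let $\Delta^A$ be the simplex of probability vectors on $A$, with the sub-diffeology. For $p\in U_A:=\bigcap_{a\in A}U_a$, define a smooth map
\[
\xi_A(p):\Delta^A\longrightarrow|K|_C,\qquad\mu\longmapsto h_\mu p.
\]
We claim that $U_A$ is open, and that on the preimage of $U_A$ in any simplex, $\xi_A$ is locally constant and takes finitely many values.

Let $p=[\sigma,t]\in U_A$. Since $g_{\epsilon'}g_\epsilon=g_{\epsilon'}$ for $\epsilon<\epsilon'$, a single $\epsilon$ serves for all $a\in A$. Apply Lemma \ref{ghost} to $[\sigma,g_\epsilon t]$ to obtain $I$ and $\tau$. Then $t_i\notin W_a$ for $i\in I$ and $a\in A$. Fix $\epsilon'\in(\epsilon,\frac13)$. For $t'$ near $t$, the lemma gives
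\[
g[\sigma,t']=[\tau,(g(t'_i))_{i\in I}]
\]
for $g=g_{\epsilon'}$, and also for every $g=h_\mu$ with $\mu\in\Delta^A$. The first case shows that $[\sigma,t']\in U_A$. The second proves the rest of the claim, since $h_a(t_i')=h_a(t_i)\in\{0,1\}$ for $i\in I$ and $a\in A$.

\step{2}{A partition of unity} We construct smooth functions $\delta_{a,m}$ on $|K|_C$ $(0\le a\le m)$ with no common zero, such that $\delta_{a,m}$ vanishes on the $(m-1)$-skeleton and, on each simplex, has closed support inside $U_a$.

Suppose that they are given on the $(n-1)$-skeleton, and consider a nondegenerate $n$-simplex. We identify subsets of $|K|_C$ with their preimages in $C^n$. Extend each $\delta_{a,m}$ with $m<n$ over $C^n$ by Lemma \ref{open}. Multiply it by a function supported in $U_a$ and equal to $1$ on the support of its boundary values. The common zero set $T$ of these extensions is closed and misses the boundary $\partial$. Take a smooth partition of unity subordinate to the cover of $C^n$ by $C^n\setminus T$ and the sets $U_a\setminus\partial$ $(a\le n)$. Let $\delta_{a,n}$ be the member belonging to $U_a\setminus\partial$. This completes the induction.

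Put $\psi_a=\sum_m\delta_{a,m}^2\big/\sum_{b,m}\delta_{b,m}^2$. These smooth functions are nonnegative and sum to $1$. We have $\{\psi_a>0\}\subset U_a$, and $\psi_a=0$ on the $n$-skeleton for $a>n$.

\step{3}{A map to a vector space} Choose a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For $A\subset\N$ of cardinality $k\ge1$, put
\[
u_A=\prod_{a\in A}\Big(\chi(4^k\psi_a/2)\prod_{b\notin A}\chi\big(4^k(\psi_a-\psi_b)\big)\Big).
\]
Where $\chi(4^k\psi_a/2)\neq0$, the factors with $\psi_b=0$ equal $1$. Hence the product is effectively finite on each simplex, and $u_A$ is smooth with closed support inside $U_A$.

If $u_A(p)\ne0$, then $\psi_a(p)>\psi_b(p)$ for $a\in A$ and $b\notin A$. So the sets $A$ with $u_A(p)\neq0$ form a chain. This chain is nonempty. Indeed, if $\psi_{(1)}\ge\psi_{(2)}\ge\cdots$ are the values $\psi_a(p)$ in decreasing order, then
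\[
\sum_kk(\psi_{(k)}-\psi_{(k+1)})=1>\tfrac89=\sum_k2k\,4^{-k}.
\]
Thus $\psi_{(k)}-\psi_{(k+1)}>2\cdot4^{-k}$ for some $k$, and the corresponding $u_A(p)$ equals $1$.

Let $\mathcal P$ be the set of pairs $(A,\xi)$ with $\xi:\Delta^A\to|K|_C$ smooth, ordered by restriction. Define $u:|K|_C\to\bigoplus_{\mathcal P}\R$ as follows. The $(A,\xi)$-component of $u(p)$ is $u_A(p)$ if $p\in U_A$ and $\xi_A(p)=\xi$, and is $0$ otherwise. By Step 1, $u$ maps each simplex smoothly into $\R^F$ for some finite $F\subset\mathcal P$. The support of each vector $u(p)$ is a nonempty chain in $\mathcal P$.

\step{4}{The Kan complex} For a nonzero $y\in\bigoplus_{\mathcal P}\R$, put
\[
\theta(y)=\frac{\sum y_v^4}{2\sum y_v^2},\qquad N(y)=\{v\in\mathcal P\mid y_v^2\ge\theta(y)\}.
\]
We have $0<\theta(y)<\max y_v^2$, so $N(y)$ is a nonempty subset of the support of $y$. For finite $F$, we have $N(y')\subset N(y)$ for all $y'$ near $y$ in $\R^F$. Hence
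\[
O_F=\{y\in\R^F\setminus\{0\}\mid N(y)\text{ is a chain}\}
\]
is open in $\R^F$. By Lemma \ref{open}, the directed union $Y=\bigcup_FS_C(O_F)$ is Kan. By Step 3, $u$ defines a map $K\to Y$.

Choose a smooth $\beta\ge0$ on $\R$ that is positive exactly on $(0,\infty)$. For $v=(A,\xi)$, let $b_v$ be the barycenter of $\Delta^A$. For $y\in O_F$, set
\[
\mu(y)=\frac{\sum_v\beta(y_v^2-\theta(y))\,b_v}{\sum_v\beta(y_v^2-\theta(y))},\qquad w(y)=\xi(\mu(y)),
\]
where $(A,\xi)$ is the largest element of $N(y)$. The same $\xi$ computes $w$ at all nearby points, so $w:O_F\to|K|_C$ is smooth. These maps are compatible as $F$ grows, and define $Y\to S_C(|K|_C)$.

The composite $K\to Y\to S_C(|K|_C)$ is adjoint to $p\mapsto h_{\mu(u(p))}p$. This map is joined to the identity by the smooth homotopy
\[
(p,s)\longmapsto\big((1-s)\,{\rm id}_\R+s\,h_{\mu(u(p))}\big)p.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

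We repeatedly use the fact that maps into a Kan complex are homotopic exactly when they agree in the homotopy category ${\rm Ho}(\mathcal S)$ of simplicial sets \cite{GJ}.

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Lemma \ref{closure}(2) with $B=\emptyset$, there is a weak equivalence $f:B'\to\Saff(X)$ with $B'$ inner-braced. By Proposition \ref{factor}, $f\simeq ej$ for maps $j:B'\to Y$ and $e:Y\to\Saff(X)$ with $Y$ Kan. Since $\iota\kappa f$ is a weak equivalence, there is $r:\SD(X)\to Y$ with $r\iota\kappa f\simeq j$. Put $\rho=er$. Then $(\iota\kappa\rho)\iota\kappa f\simeq\iota\kappa f$. Hence $\iota\kappa\rho$ is the identity in ${\rm Ho}(\mathcal S)$, and so is homotopic to the identity.

(2) Put $Z=S_C(X)$. We first prove:
\begin{equation}\label{inj}
\text{if $B$ is inner-braced and $f_0,f_1:B\to Z$ agree in ${\rm Ho}(\mathcal S)$, then $f_0\simeq f_1$.}
\end{equation}
Use Lemma \ref{closure}(2) to factor $(f_0,f_1)$ as $(i_0,i_1):B\amalg B\to B'$ followed by a weak equivalence $f:B'\to Z$. Then $i_0$ and $i_1$ agree in ${\rm Ho}(\mathcal S)$. By Proposition \ref{factor}, $f\simeq ej$, where the target of $j$ is Kan. Thus $ji_0\simeq ji_1$, and $f_0\simeq eji_0\simeq eji_1\simeq f_1$.

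Now consider $Z^K\to\SD(X)^K$. By (1), it has a right homotopy inverse. It therefore suffices to show that it is injective on $\pi_0$ and on all homotopy groups. Injectivity on $\pi_0$ is \eqref{inj}. By simplicial approximation, an element of the kernel on $\pi_n$ is represented by a map $Q\to Z^K$, where $Q$ is an iterated barycentric subdivision of $\dot\Delta[n+1]$. Its adjoint $K\times Q\to Z$ agrees in ${\rm Ho}(\mathcal S)$ with the adjoint of a constant map. By Lemma \ref{closure}(1) and \eqref{inj}, the two are homotopic. So $Q\to Z^K$ is freely null-homotopic, and the element is trivial. This applies to both choices of $C$, and the assertion for $\kappa$ follows by two-out-of-three.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part 1 is immediate from Theorem \ref{main}. For Part 2, let $M$ be a minimal deformation retract of $\SD(X)$. Using $\rho$ or $\kappa\rho$, we obtain weak equivalences $M\to Z\to M$ whose composite is homotopic to the identity. By minimality, the composite is an automorphism \cite[Section 9]{May}.
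\end{proof}

\begin{rem}
No map $\SD(X)\to\Saff(X)$ is natural in $X$. Such a map would come from a cosimplicial map $\A^\bullet\to\Delta^\bullet$. If $h$ is its component in degree $1$, then $h$ fixes $0$ and $1$, and the component in degree $2$ is $(t_1,t_2)\mapsto(h(t_1),h(t_2))$. But this sends $(1,0)$ outside $\Delta^2$.
\end{rem}

\section{Nonexistence of homotopy inverses}

In this section, we construct $X$ and $L$ (Section 4.1) and study homotopies $L\times\Delta[1]\to\Ssub(X)$ locally (Section 4.2). We then define a homotopy invariant property of maps $L\to\Ssub(X)$, called rigidity (Section 4.3), and use it to prove Theorem \ref{counter} (Section 4.4).

\subsection{The space $X$ and the simplicial set $L$}

Put $\T=\R/\Z$, $V=\Z/100$, and $\Gamma=V\times\{-,+\}$. The coordinates on $\T^\Gamma$ are written $z_c$ or $z_k^\pm$. An \emph{edge} is a set of two elements of $V$ of the same parity. For $k\in V$, define sets of edges
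\[
E_{(k,-)}=\{\{k-j,k+j\}\mid j=1,3,\dots,11\},\qquad E_{(k,+)}=\{\{k-j,k+j\}\mid j=13,15,\dots,23\}.
\]
Each $E_{(k,\pm)}$ consists of six pairwise disjoint edges, of parity opposite to that of $k$. No edge belongs to two of the sets $E_c$. We say that an edge $e$ \emph{sees} $c\in\Gamma$ if $c\in e\times\{-,+\}$ or $e\in E_c$.

Put $\gamma(u)=(\exp(2\pi iu)-1)/2\pi i$. This function on $\T$ vanishes only at $0$, and $\gamma'(0)=1$. For an edge $e=\{k,l\}$, set
\[
A_e(z)=\gamma(z_k^+-z_k^-)\,\gamma(z_l^+-z_l^-).
\]
Let $q$ be the map from $\T^\Gamma$ to a complex vector space whose components are the functions $A_e$, together with the functions $A_e\exp(2\pi iz_c)$ for which $e$ sees $c$. Define $X$ to be the image of $q$ with the \emph{quotient} diffeology, so that its plots are the parametrizations which lift locally to $\T^\Gamma$. Each $A_e$ is a smooth function on $X$. If $e$ sees $c$, then $z_c$ is a well-defined function on $\{A_e\neq0\}\subset X$. The origin $0\in X$ is the only point at which all $A_e$ vanish.

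The map $\R^\Gamma\to X$ induced by $q$ gives
\[
\pi:\Delta[1]^\Gamma\longrightarrow\Saff(\R^\Gamma)\longrightarrow\Saff(X).
\]
Let $L$ be the image of $\pi$, a finite simplicial set, and let $f_0:L\to\Ssub(X)$ be the restriction of $\kappa$.

\subsection{Local structure of a homotopy}

A simplicial map $\Delta[1]^N\to\Ssub(X)$ is the same as a map $[0,1]^N\to X$ that is smooth on each \emph{order simplex}, that is, on each closed simplex defined by a total ordering of the coordinates. Fix a homotopy $L\times\Delta[1]\to\Ssub(X)$. Composing with $\pi\times1$, we obtain such a map
\[
F:[0,1]^\Gamma\times[0,1]\longrightarrow X,\qquad(t,s)\longmapsto F(t,s).
\]
For $O\subset V$, let $\Pi_O=\{t\mid t_k^-=t_k^+\text{ for }k\notin O\}$. Its coordinates are $t_k^\pm$ for $k\in O$ and $a_k=t_k^-=t_k^+$ for $k\notin O$. The map $F$ has the following properties.
\begin{itemize}
\item[(F1)] Replacing a coordinate $t_c=0$ by $1$ does not change $F$. So $F$ is defined on $\T^\Gamma\times[0,1]$.
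\item[(F2)] If a coordinate of $\Pi_O$ is seen by no edge contained in $O$, then $F$ is independent of it on $\Pi_O\times[0,1]$. Here $a_k$ counts as seen if $(k,-)$ or $(k,+)$ is.
\end{itemize}
Indeed, each property is an equation $F(\alpha(u),s)=F(\alpha'(u),s)$ for two maps of cubes $\alpha,\alpha'$ whose components are projections or constants. The equation $q\alpha=q\alpha'$ holds for all real $u$. Hence $\pi\alpha=\pi\alpha'$ as simplicial maps, which gives the property. In particular, if $O$ has at most one element, $F(\cdot,s)$ is constant on $\Pi_O$, with value $b(s):=F(0,s)$.

A \emph{chamber} is an order simplex $\Sigma$ of $[0,1]^\Gamma\times[0,1]$ in whose ordering each $t_k^-$ immediately precedes $t_k^+$. Its face $\Sigma_O=\Sigma\cap(\Pi_O\times[0,1])$ has full dimension in $\Pi_O\times[0,1]$. The faces $\Sigma_\emptyset$ triangulate $\Pi_\emptyset\times[0,1]$, whose points we write as $x=(a,s)$. Put $\partial_k^\pm=\partial/\partial t_k^\pm$ and $\partial_k=\partial_k^-+\partial_k^+$. For an edge $e=\{k,l\}$, define a continuous function on $\Sigma$ by
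\[
M_e^\Sigma=\partial_k^+\partial_l^+(A_e\circ F|_\Sigma).
\]

\begin{lem}\label{local}
Let $x=(a,s)\in\Sigma_\emptyset$. Suppose that there is $B\subset V$ with $|B|\le4$ such that $M_e^\Sigma(x)\ne0$ for all edges $e$ disjoint from $B$. Then, near $x$ in $\Sigma$, we have $F=q\phi$ for a unique smooth germ $\phi=(\phi_k^\pm)$ with values in $\T^\Gamma$. With $\lambda_k=\partial_k\phi_k^+(x)$, the following hold.
\begin{itemize}
\item[\rm(i)] $\partial_m\phi_k^+(x)=0$ for $m\neq k$.
\item[\rm(ii)] If $\lambda_k\neq0$ for all $k$, then $b(s)=0$.
\item[\rm(iii)] If $b(s)=0$, then $M^\Sigma_{\{k,l\}}(x)=\lambda_k\lambda_l$ for every edge $\{k,l\}$.
\end{itemize}
\end{lem}

\begin{proof}
Call an edge \emph{active} if it is disjoint from $B$. Each $E_c$ contains at least two active edges. If $e\subset O$ is active, then $A_e\circ F$ is nonzero on a dense open subset of a neighborhood of $x$ in $\Sigma_O$. This is because $M_e^\Sigma$ is nonzero near $x$ and can be computed within $\Sigma_O$.

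\step{1}{The lift} Taking $O=V$, we see that $q^{-1}(F(y))$ is a single point for $y$ in a dense open subset of a neighborhood of $x$ in $\Sigma$. This gives uniqueness. Choose affine coordinates centered at $x$ in which $\Sigma$ is locally $[0,\infty)^p\times\R^{201-p}$, and put $\varrho(y)=(y_1^2,\dots,y_p^2,y_{p+1},\dots,y_{201})$. The plot $F\varrho$ has a smooth lift $\tilde\phi$ near $0$. This lift is even in each of $y_1,\dots,y_p$ on a dense set, hence everywhere near $0$. By Whitney's theorem that a smooth function even in a variable is a smooth function of the square of that variable \cite{Wh}, $\tilde\phi=\phi\varrho$ with $\phi$ smooth.

\step{2}{Vanishing derivatives} Suppose that $e\in E_c$ is active, $e\subset O$, and $F$ is independent of some coordinate of $\Pi_O$. Since $\phi_c=z_c\circ F$ on a dense open subset of $\Sigma_O$ near $x$, the derivative of $\phi_c$ in that coordinate vanishes at $x$. Taking $O=e$, with $e\in E_{(k,+)}$ active and $m\notin e$, we obtain (i) from (F2).

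Next let $m$ and $k$ have the same parity, and let $(m,\delta)\neq(k,\epsilon)$. Take an active $e\in E_{(k,\epsilon)}$ and $O=e\cup\{m\}$. The only edge in $O$ is $e$, and it does not see $(m,\delta)$. Thus
\begin{equation}\label{vanish}
\partial_m^\delta\phi_k^\epsilon(x)=0.
\end{equation}

\step{3}{Proof of {\rm(ii)} and {\rm(iii)}} If $b(s)\neq0$, then $A_e(b(s))\ne0$ for some edge $e$. For $k\in e$, the function $\phi_k^+=z_k^+\circ F$ then depends only on the time variable on $\Sigma_\emptyset$ near $x$. So $\lambda_k=0$, which proves (ii).

Assume $b(s)=0$, and put $\gamma_k=\gamma(\phi_k^+-\phi_k^-)$. By (F2) for $O=\{m\}$, every $A_{\{k,l\}}\circ F=\gamma_k\gamma_l$ vanishes at $x$ together with all its derivatives $\partial_m^+$. Suppose that $\gamma_k(x)\neq0$ for some $k$. Choose an active edge $\{l,m\}$ of the parity of $k$ that does not contain $k$. Dividing by $\gamma_k$, we see that $\gamma_l$ and $\gamma_m$ vanish at $x$ together with their derivatives $\partial_l^+$ and $\partial_m^+$. Then $M^\Sigma_{\{l,m\}}(x)=0$, a contradiction. Hence $\gamma_k(x)=0$ for all $k$. By \eqref{vanish}, $\partial_k^+\gamma_k(x)=\lambda_k$, and $\partial_l^+\gamma_k(x)=0$ for every edge $\{k,l\}$. Now (iii) follows from the product rule.
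\end{proof}

\subsection{Rigid maps}

We now regard $x=(a,s)$ as a point of $\T^V\times[0,1]$. Say that $k$ is \emph{free} at $x$ if, in $\T$, the coordinate $a_k$ differs from $0$, from $s$, and from all other $a_l$. Suppose that both elements of $e=\{k,l\}$ are free at $x$. Then the points obtained from $x$ by slightly increasing $t_k^+$ and $t_l^+$ lie in every chamber containing $x$. Hence $M_e(x):=M_e^\Sigma(x)$ depends neither on $\Sigma$ nor, by (F1), on the representative of $x$ in the cube. The function $M_e$ is continuous on the open set where $k$ and $l$ are free.

Let $\mathcal R$ be the set of $x$ for which there is $B\subset V$, $|B|\le4$, such that every $k\notin B$ is free at $x$ and $M_e(x)\neq0$ for all edges $e$ disjoint from $B$. This set is open. For $x\in\mathcal R$, put $h_k(x)=\phi_k^+(x)$, with $\phi$ as in Lemma \ref{local}.

To see that $h_k$ is well defined, take $e=\{l,m\}\in E_{(k,+)}$ disjoint from $B$. Let $\mathbf v_e$ be the sum of the unit vectors in the directions $t_l^+$ and $t_m^+$. By (F2), $A_eF(x+u\mathbf v_e)=A_e(b(s))+u^2(M_e(x)+o(1))$, which is nonzero for small $u>0$. Therefore
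\begin{equation}\label{limit}
h_k(x)=\lim_{u\to0+}z_k^+\big(F(x+u\mathbf v_e)\big),
\end{equation}
and the right-hand side involves no choice of chamber or representative.

Thus $h_k:\mathcal R\to\T$ is continuous, and smooth on each chamber. By Lemma \ref{local}(i), for fixed $s$ it is locally a function of $a_k$ alone. This function is smooth where $a_k\neq0,s$, as we see by moving the other coordinates away from $a_k$. There we write $\lambda_k=\partial h_k/\partial a_k$, in agreement with Lemma \ref{local}.

Call $x$ \emph{perfect} if every $k$ is free at $x$ and all $M_e(x)$ and $\lambda_k(x)$ are nonzero. The perfect points form an open subset of $\mathcal R$.

\begin{lem}\label{propagate}
Let $x=(a,s)$ be perfect, and let $m\neq m'$. Let $P$ be the $2$-torus through $x$ on which only $a_m$ and $a_{m'}$ vary. Then $P\subset\mathcal R$, and $\lambda_k$ is constant on $P$ for $k\neq m,m'$.
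\end{lem}

\begin{proof}
By Lemma \ref{local}(ii), $b(s)=0$. Let $P'$ be the set of $y\in P\cap\mathcal R$ with $\lambda_k(y)=\lambda_k(x)$ for all $k\neq m,m'$. These functions $\lambda_k$ are locally constant on $P\cap\mathcal R$, so $P'$ is open and closed in $P\cap\mathcal R$. It remains to show that a limit $y$ of points $y_n\in P'$ lies in $\mathcal R$.

Let $B$ consist of $m$, $m'$, and those other $k$ for which $a_k$ equals the $m$-th or $m'$-th coordinate of $y$. Then $|B|\le4$, and every $k\notin B$ is free at $y$. For an edge $e=\{k,l\}$ disjoint from $B$, Lemma \ref{local}(iii) gives
\[
M_e(y)=\lim M_e(y_n)=\lambda_k(x)\lambda_l(x)\neq0.
\]
Hence $y\in\mathcal R$. As $P$ is connected, $P'=P$.
\end{proof}

For a perfect point $x$, let $D_k(x)$ be the degree of $h_k$ on the circle through $x$ on which only $a_k$ varies. This circle lies in $\mathcal R$ by Lemma \ref{propagate}. Since $\mathcal R$ is open and $h_k$ is continuous, $D_k$ is locally constant on the set of perfect points. By the same lemma, it takes the same value at two perfect points that differ in only one of the coordinates $a_m$.

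Call a time $s$ \emph{rigid} if there is a perfect point $x=(a,s)$ with $D_k(x)=1$ for all $k$. For $s\in\{0,1\}$, this condition depends only on the map $F(\cdot,s)$, by \eqref{limit}, and it reads the same at both ends. We may therefore call a map $f:L\to\Ssub(X)$ \emph{rigid} if the condition holds for the map $[0,1]^\Gamma\to X$ associated with $f$. The map $f_0$ is rigid, since for it $M_e=1$ and $h_k=a_k$.

\begin{prop}\label{invariance}
A map $L\to\Ssub(X)$ that is homotopic to a rigid map is rigid.
\end{prop}

\begin{proof}
It suffices to show that the set of rigid times of $F$ is open and closed in $[0,1]$. It is open because the set of perfect points is open and the $D_k$ are locally constant. We prove that it is closed in two steps.

\step{1}{Uniform estimates} If $k$ is free at $(a,s)$, let $\ell_k$ be the length of the component of $(0,1)\setminus\{s\}$ containing $a_k$. Let $s$ be rigid, and let $x=(a,s)$ be perfect with all $D_k=1$. Fix $m$. The integral of $\lambda_m$ over the $a_m$-circle through $x$ equals $1$. So it is at least $\frac12$ over one component of $(0,1)\setminus\{s\}$, and $\lambda_m\ell_m\ge\frac12$ on a set of positive measure. Move $a_m$ to a point of this set that differs from the other coordinates. By Lemma \ref{propagate}, the new point lies in $\mathcal R$ and the other $\lambda_k$ are unchanged. By Lemma \ref{local}(iii), the new point is perfect, and all $D_k$ still equal $1$.

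Doing this for each $m$ in turn, we obtain a perfect point at time $s$ with $D_k=1$ and $\lambda_k\ell_k\ge\frac12$ for all $k$. Let $c$ be an upper bound for all the functions $|M_e^\Sigma|$. At this point, $c\ge M_{\{k,l\}}\ge1/(4\ell_k\ell_l)$ for every edge, and therefore
\begin{equation}\label{bounds}
M_e\ge\tfrac14,\qquad\lambda_k\ge\tfrac12,\qquad\ell_k\ge\tfrac1{4c}\qquad\text{for all $e$ and $k$}.
\end{equation}

\step{2}{Passage to the limit} Let $s_n\to s$ be rigid times, and let $x_n$ be the points given by Step 1. Passing to a subsequence, we may assume that they lie in a single $\Sigma_\emptyset$ and converge to $x=(a,s)$. By \eqref{bounds}, $M_e^\Sigma(x)\ge\frac14$ for all $e$. So Lemma \ref{local} provides a smooth lift $\phi$ near $x$, and $\partial_k\phi_k^+(x)\ge\frac12$ for all $k$.

Choose a convex neighborhood $W$ of $x$ in $\Sigma_\emptyset$ on which all $M_e^\Sigma$ and $\partial_k\phi_k^+$ are nonzero. The subset $W'\subset W$ on which every $k$ is free is convex and consists of perfect points. It contains $x_n$ for large $n$. Hence all $D_k$ equal $1$ on $W'$.

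By the last bound in \eqref{bounds}, $s>0$ if the ordering of $\Sigma$ puts some $a_k$ below the time coordinate, and $s<1$ if it puts some $a_k$ above. Thus $\Sigma_\emptyset$ contains a point $x^*$ at time $s$ at which every $k$ is free. The points of the segment from $x$ to $x^*$ that are close to but different from $x$ lie in $W'$. So $s$ is rigid.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

\begin{lem}\label{notKan}
A rigid map $f:L\to\Ssub(X)$ does not factor through a Kan complex.
\end{lem}

\begin{proof}
Put $J=\Delta[1]^\Gamma$, and let $J'\cong\Delta[1]^V$ be the subcomplex corresponding to $\Pi_\emptyset$. The subcomplex $\Lambda=(J\times J')\cup(J'\times J)$ of $J\times J$ is weakly contractible, so its inclusion is a trivial cofibration. Since $\pi$ collapses $J'$ to the vertex $0$, the maps $\pi\circ{\rm pr}_1$ on $J\times J'$ and $\pi\circ{\rm pr}_2$ on $J'\times J$ define a map $\Lambda\to L$.

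Suppose that $f$ factors through a Kan complex. Then the composite $\Lambda\to\Ssub(X)$ extends to $J\times J$. Let $F:[0,1]^\Gamma\to X$ be the map associated with $f$. We obtain a map $G:[0,1]^\Gamma\times[0,1]^\Gamma\to X$, smooth on each order simplex, with
\[
G(t,a)=G(a,t)=F(t)\qquad(a\in\Pi_\emptyset).
\]

Let $a$ be a perfect point for $f$, and fix $k\in V$ and $e\in E_{(k,+)}$. For small $\delta>0$, the point $a'=a+(\delta,\dots,\delta)$ is perfect and the numbers $a_l,a'_l$ $(l\in V)$ are all distinct. Also $h_k(a')\neq h_k(a)$, because $\lambda_k(a)\neq0$. For $(u,v)$ near $0$, the points $(a+u^2\mathbf v_e,a'+v^2\mathbf v_e)$ lie in one order simplex. So
\[
(u,v)\longmapsto G(a+u^2\mathbf v_e,\,a'+v^2\mathbf v_e)
\]
is a plot of $X$, and it has a smooth lift $\psi$ near $0$. Applying \eqref{limit} along the axis $v=0$ gives $\psi_k^+(0)=h_k(a)$. Applying it along $u=0$ gives $\psi_k^+(0)=h_k(a')$. This is a contradiction.
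\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
By Proposition \ref{invariance} and Lemma \ref{notKan}, $f_0$ is not homotopic to any map that factors through a Kan complex.

(1) The map $f_0$ factors through both $\Saff(X)$ and $\Ssub(X)$. So neither of these is a retract up to homotopy of a Kan complex.

(2) Let $i:L\to\Saff(X)$ be the inclusion, and let $\rho$ be as in Theorem \ref{main}(1). The maps $i$ and $i'=\rho\iota\kappa i$ become homotopic in $\SD(X)$. However, $\kappa i=f_0$ is not homotopic to $\kappa i'$, which factors through the Kan complex $\SD(X)$. Hence $i$ is not homotopic to $i'$ either.

(3) Fix an edge $e=\{k,l\}$. Let $X'$ be the set $X$, with the diffeology consisting of those plots $p$ of $X$ for which $|A_e|\circ p$ is smooth. Since $|\gamma(u)|=|\sin\pi u|/\pi$, the function $|A_e|\circ q$ is smooth on each order simplex. So $f_0$ lifts to $f_0':L\to\Ssub(X')$.

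If $\kappa$ had a right homotopy inverse for $X'$, then $f_0'\simeq\kappa g$ for some $g:L\to\Saff(X')$. By Proposition \ref{invariance}, the composite of $\kappa g$ with $\Ssub(X')\to\Ssub(X)$ is rigid. Let $F$ be its associated map and $a$ a perfect point. Take the order simplex that contains $a$ and in which each $t_m^-$ immediately precedes $t_m^+$. By means of $g$, the restriction of $F$ to this simplex extends to a smooth map $\tilde F:\R^\Gamma\to X'$.

Let $\nu(u,v)$ be the value of $|A_e|\circ\tilde F$ at the point obtained from $a$ by adding $u$ to $t_k^+$ and $v$ to $t_l^+$. Then $\nu$ is smooth and nonnegative on $\R^2$. By (F2) and Lemma \ref{local}(ii), $A_e\circ F$ vanishes on the two edges of the quadrant $u,v\ge0$ near $0$. Hence $\nu(u,v)=uv(|M_e(a)|+o(1))$ on this quadrant. The second-order Taylor polynomial of $\nu$ at $0$ is therefore $|M_e(a)|\,uv$. Since $M_e(a)\ne0$, the function $\nu$ takes negative values, a contradiction.

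Finally, the three singular functors preserve coproducts, and a homotopy inverse of a coproduct of two maps restricts to the summands. The assertion on $X\amalg X'$ thus follows from (1) and (3).
\end{proof}

\end{document}
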